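\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Instability of saddle-shaped solutions]{A short proof of the
instability of saddle-shaped solutions to bistable diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a bistable nonlinearity. Cabr\'e and Terra proved that a bounded
solution of $-\Delta u=f(u)$ in $\R^6$ which vanishes on the Simons cone, and
is positive on one side of it, is unstable outside of every compact set. Their
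proof rests on the monotonicity of a maximal solution and on its asymptotic
profile, which is identified through two Liouville theorems.

We give a short proof that needs neither property. One barrier shows that the
gradient of the maximal solution decays away from the cone, and one test
function then gives instability. The argument covers dimensions $4$ and $6$ at
once and does not use the sign condition.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study bounded solutions of
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\R^n,\qquad n=2m,
\end{equation}
that vanish on the Simons cone. For $x=(x^1,x^2)\in\R^m\times\R^m$ put
$s=|x^1|$, $t=|x^2|$, and $r=|x|$. The cone is
$$
\cC=\{s=t\},\qquad\text{the boundary of}\quad \cO=\{s>t\}.
$$
A bounded solution is called \emph{saddle-shaped} if it is a function of $s$
and $t$ alone, is positive in $\cO$, and satisfies $u(s,t)=-u(t,s)$.

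Cabr\'e and Terra \cite{CT1} constructed such solutions in all even dimensions.
Their motivation was the conjecture of De Giorgi for the Allen--Cahn equation,
where $f(u)=u-u^3$. The cone $\cC$ is an unstable minimal hypersurface for
$n=4,6$ and minimizes area for $n\ge 8$ (see \cite{Si,BGG}), and one expects
saddle-shaped solutions to behave in the same way.

Our hypotheses on the nonlinearity are exactly those of \cite{CT2}. We take
$f\in C^1(\R)$ and $M>0$, set $G(\rho)=\int_\rho^M f$, and assume
\begin{equation}\label{H}
\left\{\begin{array}{l}
f\text{ is odd};\\
G\ge 0\text{ in }\R,\quad G(\pm M)=0,\quad G>0\text{ in }(-M,M);\\
f'\text{ is decreasing in }(0,M).
\end{array}\right.
\end{equation}

\begin{definition}
Given a bounded solution $u$ of \eqref{eq} and a compactly supported Lipschitz
function $\xi$, let
$$
Q_u(\xi)=\int_{\R^n}\left\{|\nabla\xi|^2-f'(u)\xi^2\right\}dx.
$$
The solution is \emph{unstable} if $Q_u(\xi)<0$ for some
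$\xi\in C^\infty_c(\R^n)$. Its \emph{Morse index} is the supremum of the
dimensions of the subspaces of $C^1_c(\R^n)$ on which $Q_u$ is negative
definite.
\end{definition}

For the Allen--Cahn equation, the planar saddle solution of Dang, Fife, and
Peletier \cite{DFP} has Morse index one, by work of Schatzman \cite{Sc}. The
saddle-shaped solution is stable for $n\ge14$ (Cabr\'e \cite{C}) and for
$n=8,10,12$ (Liu, Wang, and Wei \cite{LWW}). A recent preprint of Lee and
Sarnataro \cite{LS} shows that it is a global minimizer for $n\ge8$.

In the two remaining dimensions the Morse index is infinite, for every $f$ as
in \eqref{H}. Cabr\'e and Terra proved this in \cite{CT1} for $n=4$, by
comparison with an explicit supersolution. That comparison is too crude for
$n=6$, and in \cite{CT2} they worked instead with a maximal saddle-shaped
solution. They proved that it is monotone in the direction normal to $\cC$.
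They also proved that it approaches the one-dimensional profile at infinity,
using a compactness argument and Liouville theorems in the whole space and in
a half-space. Both facts are then used to pass to the limit in the second
variation along rescaled test functions.

For the single nonlinearity $u-u^3$, instability now also follows from the
classification of finite index solutions for $4\le n\le 7$ in the preprint of
Long and Zou \cite{LZ}. That is a much deeper result, which builds on
\cite{OAI,LLW} and on the regularity theory of stable interfaces.

We show that much less information on the maximal solution suffices. All that
we need is the following elementary statement, valid in every even dimension.

\begin{proposition}\label{max}
Assume \eqref{H}. There is a solution $v=v(s,t)$ of \eqref{eq}, with
$v(s,t)=-v(t,s)$ and $0\le v\le M$ in $\cO$, such that:
\begin{enumerate}
\item[(a)] $|u|\le|v|$ in $\R^n$ for every bounded solution $u$ of \eqref{eq}
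that vanishes on~$\cC$;
\item[(b)] for a constant $C$ depending only on $f$ and $n$,
\begin{equation}\label{decay}
(M-|v|)+|\nabla v|\le\frac{C}{(1+|s-t|)^2}\quad\text{in }\R^n.
\end{equation}
\end{enumerate}
\end{proposition}

From it we deduce the main result of \cite{CT2}, Theorem~1.9 there, without
its hypothesis that $u>0$ in $\cO$. The four-dimensional result of \cite{CT1}
comes with the same proof.

\begin{theorem}\label{uns}
Assume \eqref{H}, and let $n=4$ or $n=6$. Let $u$ be a bounded solution of
\eqref{eq} with $u=0$ on $\cC$, for instance a saddle-shaped solution. Then
for each compact set $K\subset\R^n$ there is
$\xi\in C_c^\infty(\R^n\setminus K)$ with $Q_u(\xi)<0$. In particular, $u$ is
unstable and its Morse index is infinite.
\end{theorem}

In $\R^6$ the test function is a cutoff of $r^{-3/2}v_s$. Where the cutoff
equals one, the second variation has the integrand
$$
\frac{v_s^2}{r^3}\left(\frac{9}{4r^2}-\frac{2}{s^2}\right).
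$$
The bracket is negative in the whole sector $\{s\le 2t\}$, which contains
$\cC$, and by \eqref{decay} the rest of the space contributes a bounded
amount. Thus neither the sign nor the limiting shape of $v_s$ matters.

The individual tools are known. The reduction to a maximal solution, built by
monotone iteration, is taken from \cite{CT2}; here the iteration is run in the
whole space, which avoids exhaustion and reflection. The use of a weight of
Hardy type is also from \cite{CT1,CT2}. First eigenfunctions of balls are
classical barriers; see \cite{BCN} and \cite[Remark~3.6]{CT2}. Test functions
$\eta v_s$, and the computation in Lemma~\ref{identity} below, were used by
Cabr\'e and Ros-Oton \cite{CR} in a regularity problem, with $\eta$ a
truncated power of $s$. They are related to earlier ones of Sternberg and
Zumbrun \cite{SZ} and of Cabr\'e and Capella \cite{CC}. Our contribution is the
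observation that, with a weight depending on $r$, this test function requires
nothing beyond the rough bound \eqref{decay}.

Section~2 recalls some classical facts. Proposition~\ref{max} is proved in
section~3 and Theorem~\ref{uns} in section~4.

\section{Preliminaries}

From now on \eqref{H} is assumed, and $C$ and $c$ denote positive constants
that depend only on $f$ and $n$. Bounded solutions of \eqref{eq} are of class
$C^2$ by elliptic regularity.

On $[0,M]$ the function $f$ is concave, vanishes at both endpoints, and has
positive integral. Also, $G$ is even and $G(M)=G'(M)=0$. Hence, for some
$\kappa>0$,
\begin{equation}\label{fG}
f(\rho)\ge\kappa\rho(M-\rho)\quad\text{and}\quad
G(\pm\rho)\le C(M-\rho)^2\qquad\text{for }0\le\rho\le M.
\end{equation}

The only result that we quote beyond textbook linear theory is the gradient
bound of Modica, on which \cite{CT1,CT2} rely as well.

\begin{theorem}[Modica \cite{M}; see \cite{CGS} for $C^2$ solutions]
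Let $G\in C^2(\R)$ be nonnegative, and let $u\in C^2(\R^n)$ be a bounded
solution of $\Delta u=G'(u)$. Then $|\nabla u|^2\le 2G(u)$ in $\R^n$. If
$G(u)$ vanishes at some point, then $u$ is constant.
\end{theorem}

A bounded solution of \eqref{eq} with $u(0)=0$ therefore never takes the values
$\pm M$. By continuity and \eqref{fG}, it satisfies
\begin{equation}\label{modica}
|u|<M\quad\text{and}\quad|\nabla u|\le C(M-|u|)\qquad\text{in }\R^n.
\end{equation}

We use the maximum principle in the following form. Let $\lambda>0$, let
$\Omega\subset\R^n$ be open, possibly unbounded, and let
$w\in C^2(\Omega)\cap C(\overline\Omega)$ be bounded. If
$(\lambda-\Delta)w\le0$ in $\Omega$ and $w\le0$ on $\partial\Omega$, then
$w\le0$ in $\Omega$. Indeed, for each $\delta>0$ the function
$w-\delta(|x|^2+2n/\lambda)$ satisfies the same two inequalities and tends to
$-\infty$ at infinity, and it cannot have a positive interior maximum.

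\section{The maximal solution}

\begin{proof}[Proof of Proposition~\ref{max}]
\emph{Step 1. Construction.} Fix $\lambda>0$ so large that the odd function
$g(\rho)=f(\rho)+\lambda\rho$ is increasing in $[-M,M]$. Note that
$g(M)=\lambda M$. Let $\Gamma$ be the integrable fundamental solution of
$\lambda-\Delta$ in $\R^n$. It is positive and radial, with integral
$1/\lambda$. Define
$$
v_0=M\operatorname{sign}(s-t),\qquad v_{k+1}=\Gamma*g(v_k).
$$
By induction, $|v_k|\le M$. Convolution with $\Gamma$ commutes with orthogonal
maps, so each $v_k$ depends only on $s$ and $t$ and is odd under their
exchange. For every $k\ge0$ we thus have $v_{k+1}\in C^1(\R^n)\cap C^2(\cO)$
and
$$
(\lambda-\Delta)v_{k+1}=g(v_k)\ \text{ in }\cO,\qquad
v_{k+1}=0\ \text{ on }\cC.
$$
In $\cO$, the maximum principle shows that $v_k\ge0$ implies $v_{k+1}\ge0$,
and that $v_{k+1}\le v_k$ implies $v_{k+2}\le v_{k+1}$. Since $v_1\le M=v_0$
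there, we get
$$
M=v_0\ge v_1\ge v_2\ge\dots\ge0\quad\text{in }\cO.
$$
By oddness, $v_k$ converges pointwise in $\R^n$ to a function $v$ with the same
symmetries. Dominated convergence gives $v=\Gamma*g(v)$, so $v$ solves
\eqref{eq}.

\smallskip
\emph{Step 2. Comparison.} Let $\Omega\subset\cO$ be open, and let
$w\in C^2(\Omega)\cap C(\overline\Omega)$ satisfy $|w|\le M$. Then
\begin{equation}\label{comp}
-\Delta w\le f(w)\text{ in }\Omega,\quad w=0\text{ on }\partial\Omega
\qquad\Longrightarrow\qquad w\le v\text{ in }\Omega.
\end{equation}
Indeed, $w\le v_0$ in $\Omega$. If $w\le v_k$ in $\Omega$, then
$(\lambda-\Delta)(w-v_{k+1})\le g(w)-g(v_k)\le0$, and the maximum principle
gives $w\le v_{k+1}$.

If $u$ is as in (a), then $|u|<M$ by \eqref{modica}. Applying \eqref{comp} in
$\Omega=\cO$ to the four solutions $\pm u(x^1,x^2)$ and $\pm u(x^2,x^1)$, we
obtain (a).

\smallskip
\emph{Step 3. The barrier.} Let $p\in\cO$ have radial coordinates $(s,t)$, and
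put $d=(s-t)/2$, so that $B_d(p)\subset\cO$. Let $\mu$ be the first Dirichlet
eigenvalue of the unit ball. We claim that
$$
M-v(p)\le\varepsilon:=\frac{\mu}{\kappa d^2}.
$$
This is clear if $\varepsilon\ge M$. Otherwise, let $\phi$ be the first
Dirichlet eigenfunction of $B_d(p)$, normalized by
$\phi(p)=\max\phi=M-\varepsilon$. By \eqref{fG},
$$
-\Delta\phi=\kappa\varepsilon\phi\le\kappa\phi(M-\phi)\le f(\phi),
$$
and the claim follows from \eqref{comp}. By oddness,
$M-|v|\le\min\{M,C(s-t)^{-2}\}$ in all of $\R^n$. Together with \eqref{modica}
for $v$, this gives \eqref{decay}.
\end{proof}

\section{Instability in dimensions $4$ and $6$}

Let $v$ be the solution of Proposition~\ref{max}. Its derivative with respect
to $s$ is $v_s(x)=(\partial_{x_1}v)(se_1+te_{m+1})$, a locally Lipschitz
function in $\R^n$.

\begin{lemma}\label{identity}
For every $\eta\in C_c^\infty(\R^n)$,
\begin{equation}\label{Q}
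Q_v(\eta v_s)=\int_{\R^n}v_s^2
\left\{|\nabla\eta|^2-\frac{m-1}{s^2}\,\eta^2\right\}dx.
\end{equation}
\end{lemma}

\begin{proof}
For $1\le i\le m$, the $C^1$ function $\psi_i=\partial_{x_i}v$ is a weak
solution of $-\Delta\psi_i=f'(v)\psi_i$. Testing with $\eta^2\psi_i$ gives
$Q_v(\eta\psi_i)=\int\psi_i^2|\nabla\eta|^2dx$. Off the null set $\{s=0\}$ we
have $\psi_i=v_s\omega_i$, where the functions $\omega_i=x_i/s$ satisfy
$$
\sum_{i=1}^m\omega_i^2=1,\qquad\sum_{i=1}^m\omega_i\nabla\omega_i=0,\qquad
\sum_{i=1}^m|\nabla\omega_i|^2=\frac{m-1}{s^2}.
$$
Summing over $i$, we find
\[
\int_{\R^n}v_s^2|\nabla\eta|^2dx=\sum_{i=1}^mQ_v(\eta v_s\omega_i)
=Q_v(\eta v_s)+\int_{\R^n}\frac{m-1}{s^2}\,\eta^2v_s^2\,dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uns}]
We have $|u|\le|v|\le M$, and $f'$ is even and decreasing in $(0,M)$. Hence
$f'(u)\ge f'(v)$, and so $Q_u\le Q_v$.

By \eqref{decay} there is $L\ge1$, depending only on $f$ and $n$, such that
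$v(t+L,t)\ge M/2$ for all $t\ge0$. Recall that $v(t,t)=0$. The Cauchy--Schwarz
inequality and \eqref{decay} give, respectively,
\begin{equation}\label{slices}
\int_t^{t+L}v_s^2\,ds\ge\frac{M^2}{4L}\quad\text{and}\quad
\int_0^\infty v_s^2\,ds\le C\qquad\text{for all }t\ge0.
\end{equation}

Take $a\ge L$ with $K\subset B_a(0)$, and let $b>6a$. Choose a smooth cutoff
$0\le\zeta\le1$, supported in $\{a\le r\le2b\}$ and equal to $1$ in
$A=\{2a<r<b\}$, with $|\nabla\zeta|\le4/r$. Set
$$
\eta=r^{-(n-3)/2}\zeta,
$$
and let $I$ be the integrand in \eqref{Q}. Then $I\le Cr^{1-n}v_s^2$. We split
the integral into three parts, using that $dx=c_m(st)^{m-1}ds\,dt$ for
functions of $s$ and $t$.

\smallskip
\emph{The annuli $\{R\le r\le2R\}$ with $R=a$ and $R=b$.} Since
$(st)^{m-1}\le r^{n-2}$, by \eqref{slices} each of them contributes at most
$$
\frac CR\int_0^{2R}dt\int_0^\infty v_s^2\,ds\le C.
$$

\emph{The set $A\cap\{s>2t\}$.} Here $s-t\ge r/3$, so \eqref{decay} gives
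$I\le Cr^{-n-3}$. This is integrable in $\{r>1\}$, and the contribution is
again at most $C$.

\smallskip
\emph{The set $A\cap\{s\le2t\}$.} Here $r^2\ge 5s^2/4$, and therefore
$$
I\le\frac{(n-3)^2-5(m-1)}{4}\,r^{1-n}v_s^2\le-\frac14\,r^{1-n}v_s^2,
$$
because the numerator is $9-10$ for $n=6$ and $1-5$ for $n=4$. The set contains
the strip $\{2a<t<b/3,\ t<s<t+L\}$, in which $r<3t$ and hence
$(st)^{m-1}r^{1-n}\ge c/t$. By \eqref{slices}, its contribution is at most
$$
-c\int_{2a}^{b/3}\frac{dt}{t}=-c\log\frac{b}{6a}.
$$

Adding the three parts, we arrive at
\begin{equation}\label{final}
Q_u(\eta v_s)\le Q_v(\eta v_s)\le C-c\log\frac{b}{6a},
\end{equation}
which is negative for $b$ large. The function $\eta v_s$ is Lipschitz, with
compact support in $\R^n\setminus K$. Its mollifications converge to it in
$H^1$, so one of them is a function $\xi\in C_c^\infty(\R^n\setminus K)$ with
$Q_u(\xi)<0$.

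Finally, apply this repeatedly, each time with $K$ the union of the supports
already obtained. We get infinitely many functions $\xi_j$ with disjoint
supports and $Q_u(\xi_j)<0$. The form $Q_u$ is negative definite on their span,
so the Morse index of $u$ is infinite.
\end{proof}

\begin{remark}
The sector $\{s\le2t\}$ may be replaced by $\{s\le(1+\delta)t\}$ for any
$\delta>0$. Thus the argument only requires $(n-3)^2/4<n-2$. This is the
classical condition for the instability of the Simons cone, and among even
dimensions it holds exactly for $n=4$ and $n=6$.
\end{remark}

\end{document}
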